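\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\JC}{\mathrm{J}(C)}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\begin{document}

\title[Space sextics from their tritangents]{Space sextics from their tritangents:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
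\subjclass[2010]{14H50 (primary), 14H40 (secondary)}
\keywords{space sextic, tritangents, Steiner complex, Cayley cubic}

\begin{abstract}
\c{C}elik, Kulkarni, Ren and Sayyary Namin, building on work of Lehavi, recover the equations of a space sextic from its tritangents and their Steiner system. Their result applies to generic curves on smooth and on singular quadrics, in characteristic zero or sufficiently large, and its proof rests on a machine computation. We give a proof by hand, based on the theorems of B\'ezout, Riemann--Roch and Riemann--Hurwitz. It needs no test curve and is valid in every characteristic other than~$2$.
\end{abstract}

\maketitle

\section{Introduction}

A space sextic is a smooth complete intersection $C\subseteq\PP^3$ of a quadric and a cubic, that is, a canonical curve of genus~$4$. Its odd theta characteristics give $120$ tritangent planes. Each of the $255$ points $\alpha$ of order two on its Jacobian singles out $28$ pairs of these planes, called a Steiner complex.

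Caporaso and Sernesi \cite{CS03} showed that a generic complex curve is determined by its theta hyperplanes. Lehavi \cite{Leh} made this effective in genus~$4$. He attached to $\alpha$ a space $V_\alpha$ of quadrics, and proved that the $28$ pairs of planes span $V_\alpha$ and that the quadric through $C$ is the only one common to all $V_\alpha$. For the first statement he degenerates to bielliptic curves and further to covers of a nodal cubic. For the second he computes on a curve with $72$ automorphisms. \c{C}elik, Kulkarni, Ren and Sayyary Namin \cite[Theorems 6.4 and 6.9]{CKRS} extended both statements to singular quadrics and to large characteristic. They also obtained the cubics through $C$ by intersecting spaces $W_\alpha$ derived from the $V_\alpha$. Their proofs check the statements in \textsc{magma} on a curve built from a del Pezzo surface, and conclude by semicontinuity and spreading out. Later work gives formulas in terms of theta constants \cite{HPS} and computer-assisted analogues in genera $6$ and $7$ \cite{CL}.

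In this article we prove the two theorems of \cite{CKRS} directly; see Theorems~\ref{thm:quadric} and~\ref{thm:cubic}. Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:cone} we write down $V_\alpha$ for the $120$ distinguished classes of a curve on a cone. This also proves \cite[Conjecture 6.13]{CKRS} whenever the space in question is defined. In Section~\ref{sec:cayley} we write down $V_\alpha$ for all other classes of a generic curve. Section~\ref{sec:main} contains the two theorems.

Two counting arguments take the place of the computer. First, a Steiner complex gives $28$ points in the plane $|\kappa+\alpha|$, and an extra linear relation would put more of them on a plane curve than B\'ezout's theorem allows. Second, the cubics in $W_\alpha$ pass through $12$ points of $C$, and as $\alpha$ varies these points outnumber the $18$ in which a cubic can meet $C$ properly. Neither count depends on the characteristic, so the unspecified lower bound on it disappears.

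\section{Definitions and notation}\label{sec:def}

\begin{convention}
The field $k$ is algebraically closed of characteristic different from~$2$. We write $S_d$ for the space of forms of degree $d$ on $\PP^3$, and $I(Z)_d$ for the subspace vanishing on a subscheme $Z$. Throughout, $C$ is a space sextic with canonical class $\kappa$, the quadric containing it is $Q=\cZ(q)$, and $\alpha\in\JC[2]\setminus\{0\}$. Divisors of forms are taken on $C$.

Space sextics form an irreducible family of dimension $9+15=24$. Those on singular quadrics form one of dimension $8+15=23$. We call $C$ \emph{generic} if it lies in a suitable dense open subset of \emph{either} family.
\end{convention}

\subsection{Theta characteristics and tritangents}

We use the following classical facts. The restriction $S_d\to H^0(d\kappa)$ is onto. The quadric $Q$ is smooth, or it is a cone with vertex $v\notin C$. No divisor of degree $2$ moves, and the pencils of degree $3$ are cut out by the rulings of $Q$. Hence every theta characteristic has $h^0\le1$, except for the class $\theta_0$ of the ruling of a cone, which has $h^0=2$.

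There are $120$ odd theta characteristics, and for each $\alpha$ there are $28$ unordered pairs $\{\theta,\theta+\alpha\}$ of odd ones \cite{Mum71}, \cite[Section 5.4]{Dol12}. These pairs form the \emph{Steiner complex} $\Sigma_\alpha$. An odd $\theta$ contains a unique effective divisor $D_\theta$, and its \emph{tritangent} is the linear form $l_\theta$ with $\dv l_\theta=2D_\theta$. We call $\alpha$ \emph{odd} if $Q$ is a cone and $\alpha=\theta-\theta_0$ with $\theta$ odd.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The class $\alpha$ is not a difference of two points. In particular, distinct $D_\theta$ have no common subdivisor of degree $2$.
\item If $Q$ is a cone and $l\in S_1$ has divisor $2D$, then $l(v)=0$ if and only if $D\in|\theta_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\sim p-p'$, then $2p$ moves. This proves (i). For (ii) we argue as in \cite[Proposition 4.3]{CKRS}. The planes through $v$ cut out exactly the sums of two members of $|\theta_0|$. Distinct members are disjoint and of odd degree, so their sum is not twice a divisor.
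\end{proof}

\subsection{Spaces of quadrics and cubics}

The next definition is that of \cite{Leh} and \cite[Section 6]{CKRS}, with vector spaces in place of their projectivizations.

\begin{definition}
Let $V_\alpha\subseteq S_2$ be the space of quadrics whose restriction to $C$ lies in the image of the multiplication map $\Sym^2H^0(\kappa+\alpha)\to H^0(2\kappa)$. A plane $\cZ(l)$ is \emph{special} for $\alpha$ if $\{m\in S_1: lm\in V_\alpha\}$ has dimension~$3$. If there are exactly four special planes, with linearly independent equations $l_0,\dots,l_3$, we define
\[
W_\alpha:=\Span\{l_0l_1l_2,\ l_0l_1l_3,\ l_0l_2l_3,\ l_1l_2l_3\}+qS_1\subseteq S_3 .
\]
The first summand consists of the cubics singular at the four vertices of the tetrahedron $\cZ(l_0l_1l_2l_3)$.
\end{definition}

Recall that $C$ is \emph{bielliptic} if it is a double cover of a curve of genus $1$. Such curves have $6$ moduli, so they form a family of dimension $6+15=21$ in $\PP^3$. A generic curve is therefore not bielliptic.

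\begin{lemma}\label{lem:prym}
We have $\dim V_\alpha=7$. If $C$ is not bielliptic, only finitely many pairs $D,D'$ of effective divisors of degree $2$ satisfy $\alpha\sim D-D'$.
\end{lemma}

\begin{proof}
By Riemann--Roch and Lemma~\ref{lem:basic}(i), the system $|\kappa+\alpha|$ has no base points and defines a morphism $\varphi\colon C\to\PP^2$. Its image has degree $2$, $3$ or $6$. If the degree is $2$, the fibres of $\varphi$ form a pencil $|A|$ of degree $3$ with $2A\sim\kappa+\alpha$. The pencil $|\kappa-A|=|A+\alpha|$ has the same double, so products of its sections span $H^0(\kappa+\alpha)$ and it too consists of the fibres of $\varphi$. This contradicts $\alpha\ne0$. Hence the multiplication map is injective, and $\dim V_\alpha=6+1$.

If the image has degree $3$, then $C$ is bielliptic. Otherwise $\varphi$ is birational, so it embeds all but finitely many subschemes of length $2$. It does not embed $D$, because $h^0(\kappa+\alpha-D)=h^0(\kappa-D')=2$. Finally, $D$ determines $D'$.
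\end{proof}

For reduced $Z$, the following computation is part of the proof of \cite[Lemma 14]{Leh}.

\begin{lemma}\label{lem:special}
Let $Z\subseteq\PP^3$ be a curvilinear scheme of length $4$ that lies in no plane. Suppose that $V_\alpha=I(Z)_2+kG$, where $G$ has no zero on $Z$. Then there are as many special planes as points in the support of $Z$. If $Z$ is reduced, they are the planes through three of its points.
\end{lemma}

\begin{proof}
Dehomogenize with a linear form that has no zero on $Z$. This identifies $S_1$ with $R=H^0(\mathcal O_Z)$, and $lm\in V_\alpha$ means $lm\in kG$ in $R$. If $l$ is a unit, the solutions $m$ form a space of dimension $1$. Otherwise $lR\cap kG=0$, and they form a space of dimension $4-\dim lR$. So $l$ is special exactly when it spans an ideal of dimension $1$. The ring $R$ is a product of rings $k[t]/(t^n)$, and it has one such ideal for each factor.
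\end{proof}

\section{Odd classes on singular quadrics}\label{sec:cone}

In this section $Q$ is a cone, and $C$ need not be generic. We parametrize $Q$ by $(s^2\!:\!st\!:\!t^2\!:\!w)$, where $s,t,w$ have weights $1,1,2$, so that $v=(0\!:\!0\!:\!0\!:\!1)$. Then $C$ is given by
\[
F=w^3+f_2w^2+f_4w+f_6,
\]
with $f_d\in k[s,t]$ homogeneous of degree $d$. We identify $S_2/kq=H^0(2\kappa)$ with the forms $G$ of weight $4$, and $G(v)$ with the coefficient of $w^2$.

\begin{proposition}\label{prop:odd}
Let $\alpha=\theta-\theta_0$ be odd.
\begin{enumerate}
\item For every $G\in V_\alpha$, the form $G-G(v)\,\partial F/\partial w$ vanishes on $D_\theta$.
\item The space $W_\alpha$ is defined if and only if $D_\theta$ is reduced, and then $\dim W_\alpha=7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $l_\theta(v)\neq0$, a substitution $w\mapsto w+h(s,t)$ makes $l_\theta=w$. It affects neither $\partial F/\partial w$ nor $G(v)$. As $\dv w=2D_\theta$, we have $f_6=g^2$ for a binary cubic $g$. Smoothness of $C$ forces $f_4\ne0$ wherever $w=g=0$. The relation $g^2=-w(w^2+f_2w+f_4)$ on $C$ now shows that $D_\theta$ is the scheme $w=g=0$.

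Let $\sigma$ be a section of $\theta$ with $\sigma^2=w$. Then $s\sigma$, $t\sigma$ and $g/\sigma$ are regular sections of $\theta_0+\theta=\kappa+\alpha$. Their products are
\[
s^2w,\quad stw,\quad t^2w,\quad sg,\quad tg,\quad -(w^2+f_2w+f_4).
\]
These are independent, so they span $V_\alpha/kq$. The first five span the forms of weight $4$ that vanish on $Z:=D_\theta\cup\{v\}$, and no nonzero form of weight $2$ vanishes on $Z$. Therefore
\[
V_\alpha=I(Z)_2+k\,(w^2+f_4),
\]
and the hypotheses of Lemma~\ref{lem:special} hold.

For $G\in V_\alpha$, the form $G-G(v)(w^2+f_4)$ vanishes on $Z$. Both $w^2+f_4$ and $\partial F/\partial w$ equal $f_4$ modulo $w$, which gives (i). By Lemma~\ref{lem:special}, there are four special planes exactly when $D_\theta$ is reduced, and then $Z$ is the vertex set of their tetrahedron. The surface $Q$ is smooth at the three points of $D_\theta$ and singular at $v$. So for $h\in S_1$, the cubic $hq$ is singular along $Z$ if and only if $h\in kw$. Hence $\dim W_\alpha=4+4-1$.
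\end{proof}

\begin{remark}
Part (ii) proves \cite[Conjecture 6.13]{CKRS} in every case in which $W_\alpha$ is defined. On a generic curve this covers all odd $\alpha$. Indeed, the cone, the plane $w=0$ and the forms $f_2,f_4,g$ depend on $8+3+12$ parameters, and requiring $g$ to have a multiple root leaves only $22$.
\end{remark}

\section{Space sextics on Cayley cubics}\label{sec:cayley}

A \emph{Cayley cubic} is a surface projectively equivalent to the zero locus of
\[
e:=x_0x_1x_2+x_0x_1x_3+x_0x_2x_3+x_1x_2x_3 .
\]
The singularities of $\cZ(e)$ are ordinary nodes at the four coordinate points, and it contains the six \emph{edges} $\cZ(x_i,x_j)$.

\begin{definition}
We call $\alpha$ \emph{tetrahedral} if there are coordinates such that $C=\cZ(q,e)$, each edge $\cZ(x_i,x_j)$ meets $Q$ in a pair $D_{ij}$ of distinct points, and $\alpha\sim D_{01}-D_{23}$. We then fix such coordinates and put $\Delta_\alpha:=\sum_{i<j}D_{ij}$.
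\end{definition}

Since $C$ is smooth, $Q$ avoids the nodes. Thus $\Delta_\alpha$ consists of $12$ distinct points.

The correspondence between two-torsion classes and Cayley cubics goes back to Wirtinger and Coble; see Catanese \cite[Theorem 1.5]{Cat83}, and Bruin and Sert\"oz \cite{BS20} for all of its degenerations. The part we need has a short direct proof.

\begin{proposition}\label{prop:generic}
If $C$ is generic, every $\alpha$ that is not odd is tetrahedral.
\end{proposition}

\begin{proof}
\emph{Step 1: a cubic through $C$.} The map $C^4\to\JC$ given by $p_1+p_2-p_3-p_4$ has invertible differential at four non-coplanar points, so it is onto. Write $\alpha\sim D-D'$ with $D,D'$ effective of degree $2$. They are disjoint by Lemma~\ref{lem:basic}(i). As $2D\sim2D'$ moves, Riemann--Roch gives an effective divisor $E$ and linear forms $l,m$ with
\[
\dv l=E+2D,\qquad \dv m=E+2D'.
\]
Choose linear forms $a\notin kl$ vanishing on $D$ and $b\notin km$ vanishing on $D'$. The six cubics $a^2m$, $b^2l$, $lmx_0,\dots,lmx_3$ restrict to elements of $H^0(3\kappa-E-2D-2D')$, which has dimension~$5$. So they satisfy a linear relation on $C$. It involves $a^2m$ or $b^2l$, and by symmetry we may assume it involves $a^2m$. After rescaling $a$ and $b$ (the latter possibly to zero) we obtain
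\begin{equation}\label{eq:f}
f=lmn-a^2m-b^2l\in I(C)_3,\qquad n\in S_1. \tag{$\ast$}
\end{equation}

Suppose that $q$ divides $f$. Modulo $l$, it is then proportional to $am$ or to $a^2$. In the first case the line $\cZ(l,m)$ lies on $Q$ and meets $C$ in degree $3$, whereas the common part $E$ of $\dv l$ and $\dv m$ has degree $2$. In the second case $Q$ is a cone and $\dv l=2A$ with $A\in|\theta_0|$. Then $\dv m=2(A-D+D')$, so $\theta_0+\alpha$ is effective and $\alpha$ is odd. Both cases are excluded, and hence $C=\cZ(q,f)$.

\emph{Step 2: a normal form.} Consider the expression \eqref{eq:f} for arbitrary linear forms. If $l,m,a,b$ are independent, we complete squares, changing $a$ by a multiple of $l$ and $b$ by a multiple of $m$, to get
\[
f=m(c_1l^2-a^2)+l(c_2m^2-b^2),\qquad c_1,c_2\in k.
\]
If moreover $c_1c_2\ne0$, then $f=e$, where $x_0,x_1$ are suitable multiples of $\sqrt{c_1}\,l\pm a$ and $x_2,x_3$ are suitable multiples of $\sqrt{c_2}\,m\pm b$. In all other cases $f$ has a singular point at which its quadratic part has rank at most $2$, so it does not define a Cayley cubic. Such a point is a common zero of $l,m,a,b$ if these are dependent, of $m,a,b$ if $c_1=0$, and of $l,a,b$ if $c_2=0$.

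\emph{Step 3: counting parameters.} By Step 2, general linear forms in \eqref{eq:f} give a Cayley cubic. So every surface of the form \eqref{eq:f} lies in the closure of the $\mathrm{PGL}_4$-orbit of $\cZ(e)$. This orbit has dimension at most $15$, and its boundary has dimension at most $14$. For a Cayley cubic, failing to be transversal to some edge is a proper closed condition on $Q$, also among singular quadrics. Hence the pairs $(Q,\cZ(f))$ for which $\cZ(f)$ is not a Cayley cubic with edges transversal to $Q$ depend on at most $23$ parameters, and on at most $22$ if $Q$ is singular. They cannot cut out a generic curve.

Thus, for generic $C$, the cubic of Step 1 equals $e$ in the coordinates of Step 2, and the edges are transversal to $Q$. The edges $\cZ(x_0,x_1)=\cZ(l,a)$ and $\cZ(x_2,x_3)=\cZ(m,b)$ contain $D$ and $D'$. So $D=D_{01}$ and $D'=D_{23}$.
\end{proof}

\begin{proposition}\label{prop:tetra}
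Let $\alpha$ be tetrahedral.
\begin{enumerate}
\item We have $\alpha\sim D_{ij}-D_{i'j'}$ whenever $\{i,j,i',j'\}=\{0,1,2,3\}$.
\item The space $W_\alpha$ is defined, has dimension $8$ and contains $I(C)_3$. All its members vanish on $\Delta_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing degrees gives $\dv x_i=\sum_{j\ne i}D_{ij}$. The principal divisors $\dv(x_1/x_2)$ and $\dv(x_1/x_3)$ show that $D_{01}-D_{23}\sim D_{02}-D_{13}\sim D_{03}-D_{12}$. As $\alpha=-\alpha$, this proves (i).

Put $E_i:=\Delta_\alpha-\dv x_i$, an effective divisor. Then
\[
E_3=\dv x_0+D_{12}-D_{03}\in|\kappa+\alpha|,\qquad E_2+E_3=\dv(x_0x_1),
\]
and likewise for all permutations of the indices. So $V_\alpha$ contains the six monomials $x_ix_j$ with $i\neq j$. They span $I(Z)_2$, where $Z$ is the set of nodes. As $q$ has no zero on $Z$ and $\dim V_\alpha=7$, we recover Lehavi's description $V_\alpha=I(Z)_2+kq$. By Lemma~\ref{lem:special}, the special planes are the coordinate planes.

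If $h\in S_1$ and $hq$ vanishes on $Z$, then $h=0$. Hence the sum defining $W_\alpha$ is direct, of dimension $8$. It contains $ke+qS_1=I(C)_3$. Finally, a product of three distinct coordinates vanishes on every edge.
\end{proof}

\section{From Steiner systems to equations}\label{sec:main}

\subsection{Recovering the quadric}

We first need an equation of low degree that detects pairs of planes in a pencil of quadrics. Regard quadrics as symmetric $4\times4$ matrices. For $G\in S_2$, expand the adjugate matrix as
\[
\adj(G+\lambda q)=B_0+B_1\lambda+B_2\lambda^2+B_3\lambda^3,
\]
and put $\Phi(G):=B_0\wedge B_1\wedge B_2\wedge B_3\in\bigwedge^4k^{4\times4}$. The coordinates of $\Phi$ are forms of degree $3+2+1+0=6$ in $G$.

\begin{lemma}\label{lem:pencil}
Suppose that $Q$ is smooth or that $G(v)\ne0$. Then $\Phi(G)=0$ if and only if $G+\lambda q$ has rank at most $2$ for some $\lambda\in k$.
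\end{lemma}

\begin{proof}
The hypothesis ensures that $\det(G+\lambda q)$ has a nonzero coefficient, namely that of $\lambda^4$ or of $\lambda^3$ respectively. Translating $\lambda$ preserves the span of the $B_i$, so we may assume that $G$ is invertible. Put $M=G^{-1}q$. Then $\adj(G+\lambda q)=\adj(1+\lambda M)\adj G$. Expanding $\adj(1+\lambda M)=\det(1+\lambda M)(1+\lambda M)^{-1}$ shows that its coefficient of $\lambda^i$ is $(-M)^i$ plus a combination of lower powers of $M$. So $\Phi(G)=0$ if and only if $1,M,M^2,M^3$ are dependent. By the Jordan normal form, this holds if and only if $M$ has an eigenspace of dimension at least $2$, that is, if and only if some $q-\mu G$ has rank at most $2$. Here $\mu\neq0$, because $q$ has rank at least~$3$.
\end{proof}

The following theorem contains \cite[Theorem 6.4]{CKRS}.

\begin{theorem}\label{thm:quadric}
Let $C$ be a generic space sextic, or a generic space sextic on a singular quadric. Then
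\begin{enumerate}
\item $V_\alpha=\Span\{l_\theta l_{\theta+\alpha}:\{\theta,\theta+\alpha\}\in\Sigma_\alpha\}$ for every $\alpha$,
\item $\bigcap_\alpha V_\alpha=kq$.
\end{enumerate}
Moreover, \textup{(i)} holds for every $C$ that is not bielliptic, and \textup{(ii)} holds for every $C$ on a singular quadric.
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
Let $U=H^0(\kappa+\alpha)$. The divisors $D_\theta+D_{\theta+\alpha}$ form a set $\cP$ in the plane $|\kappa+\alpha|=\PP U$. If $D_{\theta'}\le D_\theta+D_{\theta+\alpha}$, then $D_{\theta'}$ shares a subdivisor of degree $2$ with one of the summands, and so equals it. Hence $\cP$ has $28$ distinct points. A suitably scaled section $u$ with divisor $D_\theta+D_{\theta+\alpha}$ satisfies $u^2=l_\theta l_{\theta+\alpha}$ on $C$, so these products lie in $V_\alpha$.

Suppose that they all lie in a hyperplane $H\subset V_\alpha$. Lift the isomorphism $\Sym^2U\to V_\alpha/kq$ to a linear map into $V_\alpha$, with image $H$ in case $q\notin H$. Let $G_u$ be the image of $u^2$. It is a symmetric matrix whose entries are quadratic forms in $u$.

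\smallskip
\emph{Claim: the points of $\cP$ are isolated zeros of $\Phi(G_u)$.}
Let $\Omega\subseteq\PP U$ be the whole plane if $Q$ is smooth, and the open set where $G_u(v)\neq0$ otherwise. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:pencil}, the points of $\cP$ are zeros lying in $\Omega$. It suffices to show that $\Omega$ contains only finitely many zeros $u$. For such a zero, Lemma~\ref{lem:pencil} gives $G_u+\lambda q=lm$ with $l,m\in S_1$. Let $E$ be the reduced divisor of the points of $C$ at which $l$, and hence $m$, has odd order. Then
\[
\dv l=E+2D,\qquad\dv m=E+2D',\qquad \dv u=E+D+D'
\]
with $D,D'$ effective, and so $\alpha\sim D-D'$. By Lemma~\ref{lem:basic}(i), $D$ has degree $2$ or $3$. In degree $2$, Lemma~\ref{lem:prym} leaves finitely many choices for $D,D'$, and they determine $E\in|\kappa-2D|$. In degree $3$, the forms $l,m$ are tritangents, since on a cone they do not vanish at $v$. Then $u\in\cP$, and the claim follows.

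\smallskip
We use B\'ezout's theorem in the following form. If the points of $\cP$ are isolated common zeros of a system of forms of degree $r$, then a plane curve of degree $d$ contains at most $rd$ of them. Indeed, on each component of the curve that meets $\cP$, one of the forms does not vanish identically.

\smallskip
\emph{Case $q\in H$.} The condition $G_u\in H$ is a quadratic equation in $u$. It is nontrivial because squares span $\Sym^2U$. So $\cP$ lies on a conic. But $\Phi(G_u)$ has degree $12$ in $u$, and $28>12\cdot2$.

\smallskip
\emph{Case $q\notin H$.} Now $G_u$ itself is a product of two tritangents for $u\in\cP$. So $\adj G_u$, which has degree $6$ in $u$, vanishes on $\cP$. Its zeros are zeros of $\Phi(G_u)$, so those in $\cP$ are isolated. Hence a curve of degree $d$ contains at most $6d$ points of $\cP$.

If $\det G_u$ vanishes identically, then $\adj G_u$ is symmetric of rank one. By unique factorization it equals $h\,zz^{\mathsf T}$, with a form $h$ and a nonzero vector $z$ of forms of degree at most $3$. An isolated zero cannot lie on $\cZ(h)$. So $z$ vanishes on $\cP$, contradicting $28>6\cdot3$.

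Otherwise $\det G_u$ defines an octic. It is singular at each point of $\cP$, because its derivatives are combinations of the entries of $\adj G_u$. Write $\det G_u=h^2g$, with $g$ squarefree and $h$ of degree $d$. By the genus formula, a reduced plane curve of degree $n$ has at most $\binom n2$ singular points, with equality only for $n$ lines in general position. Therefore
\[
28\le 6d+\binom{8-2d}{2}.
\]
For $d=1,2,3,4$ the right side is $21,18,19,24$. So $d=0$, and $\cP$ is the set of intersection points of eight lines. Each of these lines then contains $7>6$ points of $\cP$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
First let $Q$ be a cone, and let $G\in S_2/kq$ come from $\bigcap_\alpha V_\alpha$. By Proposition~\ref{prop:odd}(i), the section $G':=G-G(v)\,\partial F/\partial w$ of $2\kappa$ vanishes on every $D_\theta$. If $G'\ne0$, its divisor has degree $12$, and so it has at most $\binom{12}2=66$ subdivisors of degree $2$. By Lemma~\ref{lem:basic}(i), the $D_\theta$ supply at least $120$. Thus $G'=0$. The coefficient of $w^2$ in $G'$ is $-2G(v)$, so $G(v)=0$ and $G=G'=0$.

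\'Etale locally on the family of all space sextics, the $V_\alpha$ form subbundles of the trivial bundle with fibre $S_2$, since their dimension is constant. The dimension of their intersection is upper semicontinuous, as in \cite[Corollary 7]{Leh}, and it is always at least $1$. So (ii) holds on an open subset of this irreducible family, and we have just seen that this subset is not empty.
\end{proof}

\begin{remark}
The set $\cP$ is classical. By Milne's theorem \cite{Mil23}, \cite[Section 7]{BS20}, for a generic curve on a smooth quadric it is the set of bitangents of a plane quartic whose Jacobian is the Prym variety of $(C,\alpha)$. The formulas of \cite{HPS} build on this description. The proof above does not use it.
\end{remark}

\subsection{Recovering the cubics}

It remains to see that the sets $\Delta_\alpha$ do not overlap too much.

\begin{lemma}\label{lem:84}
A point $p\in C$ lies in $\Delta_\alpha$ for at most $84$ tetrahedral classes $\alpha$.
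\end{lemma}

\begin{proof}
A map $C\to\PP^1$ of degree $4$ is separable because the characteristic is not $2$, and one of degree $3$ is separable because $C$ is not rational. By Riemann--Hurwitz they have at most $14$ and $12$ ramification points respectively. A pencil of degree $4$ on $C$ has at most one base point. Hence, for any such pencil, there are at most $14$ points $x$ such that $2x$ is contained in a member.

Let $p\in\Delta_\alpha$. By Proposition~\ref{prop:tetra}(i), we have $\alpha\sim p+p'-r-r'$ with four distinct points. Then $|2p+2p'|$ contains $2r+2r'$, so it is a pencil without base points. By Riemann--Roch, $\kappa-2p-2p'$ is effective. The bound above, applied to $|\kappa-2p|$, leaves at most $14$ choices for $p'$.

Now fix $p'$. Distinct classes $\alpha$ give distinct, hence disjoint, members $2r+2r'$ of $|2p+2p'|$. Each of them contains two ramification points, and so does $2p+2p'$. So at most $6$ classes belong to $p'$, and there are at most $14\cdot6$ in total.
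\end{proof}

The following theorem is \cite[Theorem 6.9]{CKRS}.

\begin{theorem}\label{thm:cubic}\leavevmode
\begin{enumerate}
\item If $C$ is a generic space sextic on a smooth quadric, then $\dim W_\alpha=8$ for every $\alpha$.
\item If $C$ is a generic space sextic on a singular quadric, then $\dim W_\alpha=8$ for every $\alpha$ that is not of the form $\theta-\theta_0$ with $\theta$ odd.
\item In either case, let $\mathcal A:=\{\alpha:\dim W_\alpha=8\}$. Then
\[
I(C)_3=\bigcap_{\alpha\in\mathcal A}W_\alpha .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions~\ref{prop:generic} and~\ref{prop:tetra}. By Proposition~\ref{prop:odd}(ii), no odd class lies in $\mathcal A$. So $\mathcal A$ consists of $255$ or $135$ tetrahedral classes, and $I(C)_3\subseteq W_\alpha$ for each of them.

Conversely, a cubic in the intersection vanishes on $\Delta_\alpha$ for all $\alpha\in\mathcal A$. By Lemma~\ref{lem:84}, the number of its zeros on $C$ is at least
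\[
\frac{135\cdot12}{84}>18=3\deg C .
\]
Hence it contains $C$.
\end{proof}

\end{document}
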